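\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\title{Strong approximation for quadratic forms beyond the exponent four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F$ be a non-degenerate integral quadratic form in $d\ge5$ variables. Sardari proved that, subject to local conditions, $F(x)=N$ has a solution in a given class modulo $m$, with $x/\sqrt N$ in a given ball of radius $r$, once $N\gg(m/r)^{4+\delta}$. We show that for $d\ge 6$ the exponent $4$ is needed only when the solutions are confined to a few parallel hyperplanes. Otherwise it can be lowered to $2+4/(d-3)$. For positive definite $F$ and $d\ge300$ we lower it to $2+4/d$, and we show that this is best possible. We also remove $\delta$ from Sardari's theorem for $d\ge7$, and for definite forms with $d=6$. For $d=4$ and $m=1$ we replace his exponent $6$ by $9/2$, for all $N$ outside a sparse set that does not depend on the ball.
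\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
We start with a consequence for the problem of approximating a real $2\times2$ matrix of determinant one by $N^{-1/2}M$, where $M$ is integral of determinant $N$. Tijdeman \cite{Ti} obtained the error $N^{-1/18+\delta}$, Harman \cite{Ha} obtained $N^{-1/8+\delta}$, and Sardari \cite{Sa} obtained $N^{-1/6+\delta}$. Harman showed that no exponent beyond $1/4$ is possible.

\begin{cor}\label{matrix}
Let $\Omega\subset SL_2(\R)$ be compact and $\delta>0$. There is $\eta>0$ such that, for all but $O(X^{1-\eta})$ odd $N\le X$, every element of $\Omega$ is within $N^{-2/9+\delta}$ of some $N^{-1/2}M$ with $M$ integral and $\det M=N$.
\end{cor}

Let $F(x)=\frac12x^TAx$ be an integral quadratic form in $d$ variables with $\Delta=\det A\ne0$, and write $(x,y)=x^TAy$. Fix a compact subset $\Omega$ of the real quadric $F=1$. A \emph{ball} consists of $\xi\in\Omega$, a radius $0<r\le1$, a modulus $m\ge1$, and $\lambda\in\Z^d$ with $\gcd(\lambda,m)=1$. (A common factor of $\lambda$ and $m$ can be divided out.) Given an integer $N\ge1$, a \emph{solution in the ball} is an $x\in\Z^d$ with
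\[
F(x)=N,\qquad x\equiv\lambda \bmod m,\qquad |x/\sqrt N-\xi|\le r.
\]
The ball is \emph{admissible} if the first two conditions have a solution $x_p\in\Z_p^d$ for every prime $p$. Put
\[
T=m/r,\qquad Q=\sqrt N/T.
\]
Sardari \cite[Theorem 1.2]{Sa} proved that for $d\ge5$ every admissible ball with $N\gg T^{4+\delta}$ contains a solution, and that $4$ cannot be lowered. For $d=4$ he obtained the exponent $6$ and conjectured $4$.

His empty balls lie between rational hyperplanes. To measure this obstruction, let $\Lambda^*=\Z^d+\Z\, m^{-1}A\lambda$ and define the \emph{width} of the ball by
\[
W=Q\min_{0\ne c\in\Lambda^*}\big(r|c|+\dist(c,\R A\xi)\big).
\]
The solutions in the ball lie on $O(1+W)$ parallel hyperplanes. Since $|c|\ge1/m$,
\begin{equation}\label{Wtriv}
W\ge Q/T=(N/T^4)^{1/2}.
\end{equation}
So our main theorem contains Sardari's for $d\ge5$.

\begin{thm}\label{main}
Let $d\ge5$ and $\delta>0$. Put
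\[
\theta=\begin{cases}2+\dfrac4d&\text{if $F$ is positive definite and $d\ge300$,}\\[2mm]
2+\dfrac4{d-3}&\text{otherwise.}\end{cases}
\]
If $N$ is large in terms of $F,\Omega,\delta$, then every admissible ball with $N\ge T^{\theta+\delta}$ and $W\ge N^\delta$ contains a solution.
\end{thm}

The expected number of solutions has order $N^{(d-2)/2}T^{1-d}$, which suggests the exponent $2+2/(d-2)$. This prediction is false. There is a second, quadratic, obstruction, and it makes $2+4/d$ optimal.

\begin{thm}\label{repel}
Let $F=x_1^2+\dots+x_d^2$ with $d\ge5$. For infinitely many $N$ there is an admissible ball with $N\asymp T^{2+4/d}$ and $W\asymp N^{1/(2d+4)}$ that contains no solution.
\end{thm}

With no hypothesis on the width, we reach the endpoint of Sardari's theorem. By \cite[Theorem 1.8]{Sa}, the next result is sharp apart from the value of $C$.

\begin{thm}\label{endpoint}
Let $d\ge7$, or let $d=6$ and $F$ be positive definite. There is $C=C(F,\Omega)$ such that every admissible ball with $N\ge CT^4$ contains a solution.
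\end{thm}

In four variables we have the following result. Corollary~\ref{matrix} is the case $F=x_1x_4-x_2x_3$.

\begin{thm}\label{four}
Let $d=4$ and $\delta>0$. There is $\eta>0$ such that, for all but $O(X^{1-\eta})$ integers $N\le X$ coprime to $2\Delta$, every admissible ball with $m=1$ and $N\ge T^{9/2+\delta}$ contains a solution.
\end{thm}

We record what the theorems give for spherical caps.

\begin{cor}
Let $d\ge6$ and $\mathcal P_N=\{x/\sqrt N:x\in\Z^d,\ |x|^2=N\}$. The covering radius of $\mathcal P_N$ in $S^{d-1}$ is $\asymp N^{-1/4}$. For almost every $\xi\in S^{d-1}$, and for all $N$, we have $\dist(\xi,\mathcal P_N)\ll_{\xi,\eps}N^{-1/\theta+\eps}$.
\end{cor}

The first assertion is Theorem~\ref{endpoint} together with Sardari's empty caps. For the second, almost every $\xi$ satisfies $\dist(c,\R\xi)\gg|c|^{-1/(d-1)-\eps}$ for $0\neq c\in\Z^d$. Then $W\gg Qr^{1/d+\eps}$, and Theorem~\ref{main} applies.

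\begin{rem}
We do not prove Sardari's conjecture for $d=4$, and we have no improvement for $d=5$. The number $300$ has not been optimized.
\end{rem}

\subsection{Earlier work and techniques}
The hyperplane obstruction goes back to Wright \cite{Wr}. For a given $N$, most caps much smaller than $N^{-1/4}$ contain a point \cite{Sa2}, but a variance estimate does not say which caps fail. Theorem~\ref{main} does so, in the manner of Khinchin's flatness theorem for convex bodies. For sums of four squares, Browning, Kumaraswamy and Steiner \cite{BKS} deduced the exponent $4$ from a twisted Linnik conjecture on sums of Kloosterman sums. The estimates of Steiner \cite{Ste} towards that conjecture do not give an exponent below $6$.

We use the delta method \cite{DFI,HB} in coordinates like those of \cite{Sa}. The bounds for sums and integrals in Section~\ref{sums} are essentially Sardari's. The exponent $2+4/(d-3)$ results from counting the dual vectors by successive minima. Narrow balls are treated in Section~\ref{slices} by passing to a well chosen rational slice. Slices were used for upper bounds in caps by Bourgain and Rudnick \cite{BR}. In Section~\ref{quat} we extract the twisted sums of \cite{BKS}. They depend on $N$ and the dual vector through a single product, which is long enough for a fourth moment estimate.

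The exponent $2+4/d$ uses no cancellation between different arcs of the circle. Following Davenport \cite{Da} and G\"otze \cite{Go}, we bound the theta sum by a count of points in a symplectic lattice. The new step, Proposition~\ref{large}, shows that any two minor arc points where this count is large satisfy a linear relation with very small coefficients. Hence such points are rare.

Implied constants may depend on $F,\Omega,\delta,\eps$, and $e(x)=e^{2\pi ix}$.

\section{A quadratic repulsion of integral points}

\begin{proof}[Proof of Theorem~\ref{repel}]
Let $s$ be a large odd multiple of every odd prime up to $d$. Let $M$ be block diagonal with blocks
\[
\begin{pmatrix}1&-2js\\2js&1\end{pmatrix},\qquad 1\le j\le d/2,
\]
and a last block $(s)$ if $d$ is odd. A common prime factor of $1+4j^2s^2$ and $1+4k^2s^2$, with $j\ne k$, is coprime to $2s$ and divides $(j-k)(j+k)$, which is impossible. So the blocks have coprime determinants, and $\Z^d/M\Z^d$ is cyclic of odd order $m\asymp s^d$. Hence
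\[
M\Z^d=\{y\in\Z^d:\lambda\cdot y\equiv0\bmod m\}
\]
for some $\lambda\in[0,m)^d$ with $\gcd(\lambda,m)=1$. The vector $\ell=M^T\lambda/m$ is integral and $|\ell|\ll s$. For $z\in\Z^d$ we have $|Mz|\ge s|z|$ and $|Mz|^2\equiv|z'|^2\bmod s^2$, where $z'$ consists of the first $2\lfloor d/2\rfloor$ coordinates of $z$.

Fix a small $\eta>0$. Choose $n\equiv(s^2+1)/2\bmod s^2$ with $\eta^2s^4\le n\le2\eta^2s^4$, and put $N=|\lambda|^2+m^2n$. Take $r=1$ and any $\xi$. The ball is admissible, by Hensel's lemma at $p\mid m$ and by Lagrange's theorem elsewhere. We have $N\asymp s^{2d+4}\asymp T^{2+4/d}$ and $Q\asymp s^2$. Since $\Lambda^*=M^{-T}\Z^d$ and all singular values of $M$ are $\asymp s$, we have $W\asymp s$.

Suppose that $|\lambda+my|^2=N$ with $y\in\Z^d$. Then $2\lambda\cdot y/m+|y|^2=n$, so $y=Mz$ with $z\in\Z^d$. Also $|y|\le2\eta s^2$, so $|z|\le2\eta s$. Thus $n$ is congruent modulo $s^2$ to $2\ell\cdot z+|z'|^2=O(\eta s^2)$. For small $\eta$ this contradicts the choice of $n$.
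\end{proof}

\section{The delta method}\label{delta}

\subsection{Coordinates}
Fix an admissible ball with $Q\ge2$. By the Chinese remainder theorem we may assume that $\lambda\equiv x_p\bmod m^2\Z_p^d$ for all $p\mid m$. Put
\[
\Lambda=\{y\in\Z^d:(\lambda,y)\equiv0\bmod m\},\qquad G(y)=\frac{F(\lambda+my)-N}{m^2}.
\]
Then $G$ has integer coefficients in a basis of $\Lambda$, and $\Lambda^*$ is the dual of $\Lambda$. The groups $\Z^d/\Lambda$ and $\Lambda^*/\Z^d$ are cyclic of order $m/\gcd(A\lambda,m)$. This order is $\asymp m$, because the gcd divides $\Delta$. With $y_0=(\sqrt N\xi-\lambda)/m$ we have
\begin{equation}\label{taylor}
G(y_0+u)=F(u)+(Q/r)(\xi,u).
\end{equation}
Write $u=Q(v'+\frac r2v_d\xi)$ with $(v',\xi)=0$. Choose coordinates $v_1,\dots,v_{d-1}$ for $v'$, with distortion bounded uniformly for $\xi\in\Omega$, in which $F(v')=\sum\pm v_i^2$. Then
\begin{equation}\label{model}
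G(y_0+u)=Q^2\Phi(v),\qquad \Phi(v)=v_d+\tfrac14r^2v_d^2+\sum_{i<d}\pm v_i^2.
\end{equation}
We identify $u$ with $v$, put $\|u\|=|v|$, and measure volumes in these coordinates. We write $(c',c_d)$ for the dual coordinates of a linear form $u\mapsto c\cdot u$, and $\|c\|$ for its dual norm. Thus
\[
c_d=\tfrac12Qr\,c\cdot\xi,\qquad |c'|\asymp Q\dist(c,\R A\xi),\qquad \|c\|\asymp Q\big(r|c|+\dist(c,\R A\xi)\big).
\]
There is a constant $\eta_0>0$ such that every zero $y\in\Lambda$ of $G$ with $\|y-y_0\|\le\eta_0$ gives a solution $\lambda+my$ in the ball.

\subsection{Successive minima}
We use the following standard facts \cite{Ca}. Let $\mu_1\le\dots\le\mu_n$ be the successive minima of a lattice with respect to a symmetric convex body $K$. Their product is $\asymp$ the covolume divided by $\operatorname{vol}K$. The number of lattice points in $tK$ is $\asymp\prod\max(1,t/\mu_i)$. The dual minima satisfy $1\le\mu_i\mu^*_{n+1-i}\ll1$. There is a basis in which the point with coordinates $t_i$ has norm $\asymp\sum|t_i|\mu_i$.

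Let $W_1\le\dots\le W_d$ be the minima of $\Lambda^*$ for $\|\cdot\|$, and let $1/B$ be the covolume of $\Lambda$. Then
\begin{equation}\label{minima}
W_1\asymp W,\qquad W_d\ll Q,\qquad W_1\cdots W_d\asymp B\asymp Q^d/T.
\end{equation}
Put $\mathcal N(H)=\prod\max(1,H/W_i)$, so that $\mathcal N(Q)\asymp T$. Fix a basis $b_1,\dots,b_d$ of $\Lambda$ with $\|\sum t_ib_i\|\asymp\sum|t_i|/W_i$.

\subsection{The expansion}
We shall also need restrictions of $G$ to affine sublattices. By a \emph{model} we mean any lattice $\Lambda$ of rank $d\ge4$ with an integral quadratic polynomial $G$ and real coordinates in which \eqref{model} holds, with $Q\ge2$ and $0<r\le1$. We define $B$, $W_i$ and $\mathcal N$ as above. Let $D$ be the determinant of the Hessian of $G$ on $\Lambda$. We require that $Q$, $1/r$, $|D|$ and $\mathcal N(Q)$ are at most $N^{O(1)}$.

By \cite[Theorem 1]{Heat-Brown-placeholder} there are a constant $c_Q>0$ and a smooth function $h(x,t)$, vanishing for $x>\max(1,2|t|)$, such that
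\[
1_{n=0}=c_QQ^{-2}\sum_{q\ge1}\ \sideset{}{^*}\sum_{a\bmod q}e(an/q)\,h(q/Q,n/Q^2)\qquad(n\in\Z).
\]
By \cite[Lemmas 5 and 9]{HB}, for $0<x\le1$ and smooth compactly supported $f$,
\begin{equation}\label{h}
\int_{-1}^1\Big(1+\frac{|t|}x\Big)|\partial_x^j\partial_t^kh|\,dt\ll x^{-j-k},\qquad \int f(t)h(x,t)\,dt=f(0)+O(x^k).
\end{equation}
Fix a smooth $w\ge0$ with $w(0)>0$, supported in a ball whose radius is sufficiently small in terms of $F$ and $\Omega$. Put
\[
Z=\frac{Q^2}{c_QB}\sum_{y\in\Lambda,\ G(y)=0}w(y-y_0).
\]
Poisson summation gives $Z=\sum_{c\in\Lambda^*}E(c)$, where
\begin{gather*}
E(c)=\sum_{q\le Q}q^{-d}S_q(c)\,e(-c\cdot y_0/q)\,I_q(c),\\
S_q(c)=\sideset{}{^*}\sum_{a\bmod q}\ \sum_{y\in\Lambda/q\Lambda}e\Big(\frac{aG(y)+c\cdot y}q\Big),\\
I_q(c)=\int w(v)\,h\big(q/Q,\Phi(v)\big)\,e(-c\cdot v/q)\,dv.
\end{gather*}

\section{The sums $S_q(c)$ and the integrals $I_q(c)$}\label{sums}

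Put $\kappa=1$ for the model attached to a ball, and $\kappa=|D|^{1/2}$ for any other model.

\begin{lem}\label{S}
We have $S_q(c)\ll\kappa q^{d/2+1}$. For $X\le Q$,
\[
\sum_{q\le X}q^{-(d+1)/2}|S_q(c)|\ll\kappa XN^\eps.
\]
For $X>Q$ the same holds with an extra factor $X^\eps$.
\end{lem}

\begin{proof}
Let $k_q$ be the number of $y\in\Lambda/q\Lambda$ with $(y,\Lambda)\subset q\Z$. Squaring shows that the sum over $y$ in $S_q(c)$ has modulus at most $(q^dk_q)^{1/2}$. Always $k_q\le|D|$. For a ball, $k_q=|\mathbb G/q\mathbb G|$ with $\mathbb G=\Lambda^*/A\Lambda$. The chain $A\Lambda\subset A\Z^d\subset\Z^d\subset\Lambda^*$ then shows that
\begin{equation}\label{kernel}
k_q\mid\Delta g^2,\qquad g=\gcd(q,m).
\end{equation}
Shifting $y$ by $(qm/g)\Z^d$ shows that the sum over $y$ vanishes unless $aA\lambda+mc\equiv0\bmod g$. This leaves $O(q/g)$ values of $a$, and the first bound follows.

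The critical value of $G$ is $-n$, where $n=Q^2/r^2$, and $2Dn$ is a nonzero integer. Write $q=q_1q_2$, where $q_2$ is composed of the primes dividing $4D^2n$ and $q_1$ is coprime to them. Then $S_q(c)=S_{q_1}(\bar q_2c)S_{q_2}(\bar q_1c)$. On completing the square, the first factor has modulus $q_1^{d/2}$ times that of a Kloosterman or Sali\'e sum with one argument coprime to $q_1$. So it is $O(q_1^{(d+1)/2+\eps})$. For the second factor use the first bound, and note that $\sum q_2^{-1/2}\ll N^\eps$.
\end{proof}

\begin{lem}\label{I}
For every $k\ge0$ and $c\ne0$ we have $I_q(c)\ll(1+\|c\|/q)^{-(d-1)/2}$ and $I_q(c)\ll(Q/\|c\|)^k$. Also $I_q(0)=\sigma_\infty+O((q/Q)^k)$, where $\sigma_\infty=\int_{\Phi=0}w\,(\partial_d\Phi)^{-1}dv'\asymp1$.
\end{lem}

\begin{proof}
Use $v'$ and $t=\Phi(v)$ as variables. Near the origin the level sets of $\Phi$ have Gaussian curvature bounded away from zero, uniformly in $r$. The decay of Fourier transforms of smooth measures on such hypersurfaces \cite[Chapter VIII]{St}, with \eqref{h}, gives the first bound. The derivatives of order $k$ of $w(v)h(q/Q,\Phi(v))$ have $L^1$ norm $O((Q/q)^k)$, so integration by parts gives the second. The last assertion follows from \eqref{h}.
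\end{proof}

Let $\mathfrak S=\sum_qq^{-d}S_q(0)=\prod_p\sigma_p$, where $\sigma_p$ is the $p$-adic density of zeros of $G$. Summing the two lemmas over $q$ in dyadic ranges gives
\begin{gather}
Z=\sigma_\infty\mathfrak S+\sum_{0<\|c\|\le QN^\eps}E(c)+O\big(\kappa N^\eps Q^{-(d-3)/2}\big),\label{Z}\\
E(c)\ll\kappa N^\eps\|c\|^{-(d-3)/2},\qquad\text{and}\quad E(c)\ll\kappa\|c\|^{-(d-4)/2}\ \text{ if }d\ge5.\label{E}
\end{gather}
The function $\log\mathcal N(H)$ is convex in $\log H$. So on any interval $\mathcal N(H)H^{-(d-3)/2}$ is largest at an endpoint, and
\begin{equation}\label{convex}
\sum_{H\le\|c\|\le QN^\eps}|E(c)|\ll\kappa N^{O(\eps)}\Big(\frac{\mathcal N(H)}{H^{(d-3)/2}}+\frac{\mathcal N(Q)}{Q^{(d-3)/2}}\Big).
\end{equation}
Taking $H=W_1$ gives the following.

\begin{prop}\label{asym}
For every model,
\[
Z=\sigma_\infty\mathfrak S+O\Big(\kappa N^\eps\big(W_1^{-(d-3)/2}+\mathcal N(Q)\,Q^{-(d-3)/2}\big)\Big).
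\]
\end{prop}

\begin{lem}\label{local}
\textup{(i)} In any model, if $p$ is odd and the Hessian of $G$ has rank at least $3$ modulo $p$, then $\sigma_p\ge1-1/p$.

\textup{(ii)} For an admissible ball with $d\ge5$, and any $p$, the polynomial $G$ has a zero in $\Lambda\otimes\Z_p$ at which its gradient has valuation at most $2v_p(\Delta)$. Moreover $\mathfrak S\gg1$.

\textup{(iii)} For an admissible ball with $d=4$, $m=1$ and $\gcd(N,2\Delta)=1$, we have $\mathfrak S\gg N^{-\eps}$.
\end{lem}

\begin{proof}
(i) Split off a non-degenerate ternary form and complete the square. For each value of the other variables there are at least $p^2-p$ nonsingular zeros modulo $p$.

(ii) If $p\mid m$, take $y=(x_p-\lambda)/m$. The derivative there along $ma$, for $a\in\Z^d$, is $(x_p,a)$, and $x_p$ is primitive. Let $p\nmid m$. If $v_p(N)\le2v_p(\Delta)$, any $x_p$ will do. Otherwise apply Hensel's lemma to a primitive isotropic vector, which exists as $d\ge5$. It follows that $\sigma_p\gg_p1$. Lemma~\ref{S} gives $\sigma_p=1+O(p^{-3/2})$, so $\mathfrak S\gg1$.

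(iii) We have $\sigma_p=1\pm p^{-2}$ for $p\nmid2\Delta N$. For $p\mid N$ use (i). For $p\mid2\Delta$ the vector $x_p$ is primitive, so $\sigma_p\gg1$.
\end{proof}

\section{Rational slices}\label{slices}

When $\Lambda$ has several very short vectors, we look for a zero of $G$ in one translate of the lattice that they span.

\begin{prop}\label{slice}
Let $F$ be positive definite, $5\le s<d$ and $\delta>0$. Take an admissible ball with $W_{d-s+1}\ge Q/K$, where $1\le K^{2s}\le Q^{(s-3)/2}N^{-\delta}$. Assume either that \textup{(a)} $W\ge N^\delta$, or that \textup{(b)} $s=d-1$ and $W$ exceeds a sufficiently large constant. Then the ball contains a solution if $N$ is large.
\end{prop}

\begin{proof}
Let $\Lambda'$ be spanned by $b_{d-s+1},\dots,b_d$, and let $V'$ be its real span. These vectors have Euclidean length $O(K)$, so their Gram determinant is $D'\ll K^{2s}$. We shall choose $z\in\Lambda$ and apply Proposition~\ref{asym} to $G_z(y)=G(z+y)$ on $\Lambda'$. In this proof $\sigma_p$ and $\mathfrak S$ refer to $G_z$.

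\emph{The real place.} Choose $u\in V'$ with $\|u\|=1$ and last coordinate zero, so that $F(u)=Q^2$. Fix a small $\eta\le\eta_0/4$. There is a zero $v^*=\eta u+O(\eta^2)$ of $\Phi$ with $\partial_u\Phi(v^*)=2\eta$. Suppose that
\begin{equation}\label{near}
\|z-y_0-v^*\|\le\eta^3.
\end{equation}
Then the line $z+\R u$ contains a zero $y_1$ of $G$ with $\|y_1-y_0\|\le2\eta$ and $\partial_uG(y_1)\ge\eta Q^2$. On $z+V'$ write $G(y)=F(y-y_2)-\rho^2$. Since $\partial_uG(y_1)\le2\rho Q$, we have $\rho\ge Q':=\eta Q/2$. So $G_z$ has the form \eqref{taylor} around $y_1-z$, with $Q'$ and $Q'/\rho$ in place of $Q$ and $r$. This gives a model.

Its norm is equivalent to $\|\cdot\|$ on $V'$. Indeed, the squares of the two norms of $a\in V'$ are $\asymp F(a)/Q^2+(\partial_aG(y_j))^2/Q^4$ for $j=1$ and $j=0$ respectively, and $\partial_aG(y_1)-\partial_aG(y_0)\ll QF(a)^{1/2}$. So the zeros counted by this model give solutions in the ball. Its dual minima are $\gg Q/K$, and it has $\kappa\ll K^s$. The error in Proposition~\ref{asym} is therefore $\ll N^\eps K^{2s}Q^{-(s-3)/2}\le N^{\eps-\delta}$. It remains to find $z$ satisfying \eqref{near} with $\mathfrak S\gg N^{-\eps}$.

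\emph{Primes $p\mid2\Delta$.} Write $G$ in the basis $b_i$. It has a $p$-adic zero with gradient of bounded valuation, by Lemma~\ref{local}. By \eqref{kernel}, at most two elementary divisors of its Hessian are divisible by $p^{v_p(\Delta)+1}$. The quadratic polynomials over $\Z_p$ with these two properties form a compact set.

For each of them, the last $s$ partial derivatives vanish simultaneously only in codimension at least $s-2\ge3$. Near a smooth zero the zero set has codimension one. So there is a zero $z_p$ at which one of these derivatives $\partial_iG$ is nonzero. The inequality $v_p(G(z_p))>2v_p(\partial_iG(z_p))$, and the value of its right side, are stable under small changes of $G$ and $z_p$. By compactness and Hensel's lemma, there are a bounded power $M$ of $2\Delta$ and a class in $\Lambda/M\Lambda$ such that $\sigma_p\gg1$ for all $z$ in that class and all $p\mid2\Delta$.

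\emph{Primes $p\nmid2\Delta$.} If the form has rank at least $3$ on $\Lambda'/p\Lambda'$, then $\sigma_p\ge1-1/p$. If $p\nmid D'$, then also $\sigma_p=1+O(p^{-3/2})$. Call $p$ bad if the rank is at most $2$. Bad primes divide $D'$. If $y_p$ is in the radical of $\Lambda'/p\Lambda'$ and
\begin{equation}\label{slope}
\partial_{y_p}G(z)\not\equiv0\bmod p,
\end{equation}
then $G_z$ is linear modulo $p$ along $y_p$ with nonzero slope, so $\sigma_p=1$. By \eqref{kernel}, the radical of $\Lambda/p\Lambda$ has dimension at most $2$, and it is zero if $p\nmid m$.

In case (b), a bad prime therefore divides $m$. The hyperplane $\Lambda'/p\Lambda'$ contains the radical of $\Lambda/p\Lambda$, since otherwise it would have the same rank as $\Lambda/p\Lambda$. Choose $a\in\Z^d$ with $p\nmid(\lambda,a)$. The class $y_p$ of $ma$ lies in this radical, and \eqref{slope} holds for every $z$. As $\|b_i\|\ll1/W$, the given class modulo $M$ contains a $z$ satisfying \eqref{near}.

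In case (a), the radical of $\Lambda'/p\Lambda'$ has dimension at least $3$, so we may choose $y_p$ outside the radical of $\Lambda/p\Lambda$. Then \eqref{slope} asks that $z=\sum t_ib_i$ avoid one affine hyperplane modulo $p$. Assign $p$ to the last coordinate occurring in the equation of that hyperplane, and choose $t_1,t_2,\dots$ in turn. To ensure \eqref{near}, we take each $t_i$ from a given interval of length $\gg W$. It must lie in a given class modulo $M$ and avoid one class modulo each prime assigned to it. By inclusion--exclusion there are $\gg W\varphi(D')/D'-O(N^\eps)>0$ choices.

In both cases $\mathfrak S\gg\varphi(D')/D'\gg N^{-\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{endpoint}]
We have $Q\ge T$ and $Q\ge N^{1/4}$, and $W\ge C^{1/2}$ by \eqref{Wtriv}. By \eqref{minima}, $W_1W_2\gg Q^2/T\ge Q$, so $W_2\gg Q^{1/2}$.

Let $d\ge7$. Since $\mathcal N(W_2)\ll W_2$, the vectors with $\|c\|\ge W_2$ contribute $O(Q^{-1/4})$ to \eqref{Z}, by \eqref{convex}. The others are multiples of a shortest vector. By the second bound in \eqref{E} they contribute $\ll\sum_{j\ge1}(jW)^{-3/2}\ll W^{-3/2}$. So $Z\gg1$ when $C$ is large.

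Let $d=6$. If $W_2\ge Q^{99/100}$, apply Proposition~\ref{slice}(b) with $K=Q^{1/100}$. Otherwise $W\gg Q^{1/100}$, and Proposition~\ref{asym} gives $Z\gg1$.
\end{proof}

\section{Four variables}\label{quat}

In this section we prove Theorem~\ref{four}. It suffices to treat $X<N\le2X$ and the single value $T=(2X)^{1/(9/2+\delta)}$. Then $Q\asymp T^{5/4+\delta/2}$, $\Lambda=\Lambda^*=\Z^4$, $G=F-N$ and $y_0=\sqrt N\xi$. By \eqref{Z} and Lemma~\ref{local}(iii), we need a power saving in the sum of $E(c)$ over $0<\|c\|\le QN^\eps$.

By \eqref{E}, the vectors with $|c|\le X^{2\eps}$ contribute $\ll X^{O(\eps)}(T/Q)^{1/2}$, which is acceptable. Consider those with $C<|c|\le2C$, where $X^{2\eps}\le C\ll TX^\eps$. Write $A^{-1}c=s\xi+u$ with $(u,\xi)=0$, and put $F^*(c)=F(A^{-1}c)=s^2+F(u)$. Then
\[
|u|\ll\|c\|/Q\ll X^\eps,\qquad |s|\asymp C,\qquad F^*(c)\asymp C^2,\qquad \|c\|\gg QC/T.
\]
There are $\ll CX^{O(\eps)}$ such vectors, and $F^*$ takes each value $\ll X^{O(\eps)}$ times on them. Put $M=8|\Delta|$ and $n=MF^*(c)\in\Z$. Let $\pm$ denote the sign of $s$.

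\begin{lem}\label{Psi}
Let $\Psi(q)=e\big((\pm2\sqrt{NF^*(c)}-c\cdot y_0)/q\big)I_q(c)$. For real $0<q\le Q$,
\[
|\Psi(q)|+q|\Psi'(q)|\ll X^\eps\frac{qT}{QC}.
\]
\end{lem}

\begin{proof}
Fix a small $\eta_1>0$. Suppose that $|c'|\le\eta_1|c_d|$. On the level set $\Phi=t$, that is $F(y)=N+Q^2t$, the function $c\cdot y$ has one critical point near $y_0$. It is non-degenerate, with critical value $\pm2\sqrt{(N+Q^2t)F^*(c)}$. Stationary phase \cite[Chapter VIII]{St} gives
\[
\Psi(q)=\int h(q/Q,t)\,e(\gamma_t/q)\,a_t(\|c\|/q)\,dt,
\]
where $a_t^{(j)}(x)\ll(1+x)^{-3/2-j}$ and $\gamma_t\ll|t|QC/T\ll|t|QX^\eps$. By \eqref{h}, $|\Psi|+q|\Psi'|\ll X^\eps q/\|c\|$, which suffices.

If $|c'|>\eta_1|c_d|$, there are no critical points on the support of $w$. So $|I_q(c)|+q|\partial_qI_q(c)|\ll(1+\|c\|/q)^{-2}$. Also
\[
\pm2\sqrt{NF^*(c)}-c\cdot y_0=2\sqrt N\big(\pm\sqrt{s^2+F(u)}-s\big)\ll\|c\|^2\,T/(QC).
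\]
These two bounds give the result.
\end{proof}

\begin{lem}\label{product}
We have
\[
S_q(c)=q^2\sum_{g\mid\gcd(N,n,q)}g\sum_{b\bmod Mq/g}\beta(b,q,g)\,e\Big(\frac{b\,Nn/g^2}{Mq/g}\Big),
\]
where $\beta\ll1$ depends on $N$ and $c$ only through their classes modulo $M$.
\end{lem}

\begin{proof}
Write $q=q_1q_2$ with $\gcd(q_1,M)=1$ and $q_2\mid M^\infty$, and put $k=Nn/g^2$. Completing the square and using Selberg's identity \cite{Ku} for the Kloosterman sum $S(N,\overline{Mq_2^2}\,n;q_1)$ gives
\[
S_{q_1}(\bar q_2c)=\Big(\frac\Delta{q_1}\Big)q_1^2\sum_{g\mid\gcd(N,n,q_1)}g\,S\big(1,\overline{Mq_2^2}\,k;q_1/g\big).
\]
Each Kloosterman sum here is a trigonometric polynomial in $k$ of period $q_1/g$, with coefficients bounded by $1$.

For the other factor let $R=\prod_{p\mid q_2}\Z_p$, let $\psi$ be the standard character of $(R\otimes\mathbb Q)/R$, and put
\[
\Gamma(a)=\int_{R^4}\psi\big(aF(y+(aq_1)^{-1}A^{-1}c)/q_2\big)\,dy\qquad(a\in R^\times).
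\]
Up to a phase this is a normalized Gauss sum, so $\Gamma\ll q_2^{-2}$. It depends on $c$ only modulo $\Delta$. It depends on $a$ only modulo $M$: if $a'\equiv a\bmod M$, then $a'=at^2$ with $t\equiv1\bmod\Delta$, and multiplication by $t$ preserves each coset of $R^4$ in $A^{-1}R^4$. Completing the square and replacing $a$ by $a/N$, we obtain
\[
S_{q_2}(\bar q_1c)=q_2^5\int_{R^\times}\Gamma(a/N)\,\psi\Big(-\frac a{q_2}-\frac{g^2k}{aq_1^2Mq_2}\Big)\,da,
\]
with additive Haar measure. Each frequency in $k$ determines $a$ modulo $q_2$. So this is a trigonometric polynomial in $k$ of period $Mq_2$, with coefficients $O(q_2^2)$. The two periods are coprime, and the lemma follows on multiplying.
\end{proof}

\begin{lem}\label{moment}
Let $1\le P\le\sqrt K$, let $\gamma\ll1$ be real, and let $\beta(b,q)\ll1$. Put
\[
U(k)=\frac1P\max_I\Big|\sum_{q\in I}\sum_{b\bmod q}\beta(b,q)\,e\Big(\frac{bk+\gamma\sqrt k}q\Big)\Big|,
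\]
where $I$ runs over the subintervals of $[P,2P]$. Then
\[
\sum_{K<k\le2K}U(k)^4\ll P^\eps\big(K+K^{1/4}P^{7/2}\big).
\]
\end{lem}

\begin{proof}
Expand $1_I(q)$ in the characters $e(tq)$ and absorb these into $\beta$. This removes the maximum at the cost of a power of $\log2P$. Divide the range of $k$ into intervals of length $L=K^{3/4}P^{1/2}/10$. On each, insert a smooth majorant and expand the fourth power. The phase is $\vartheta k+\sigma\sqrt k$, where $\vartheta=\sum\pm b_i/q_i$, and $\sigma\ll1/P$ depends only on the $q_i$.

On the interval, $\sigma\sqrt k$ differs from a linear function, of slope $\sigma'$ say, by a function whose $j$th derivative is $O(L^{-j})$ for all $j\ge0$. By Poisson summation the sum over $k$ is $\ll L(1+L\dist(\vartheta+\sigma',\Z))^{-2}$. Let $\ell$ be the least common multiple of the $q_i$. As the $b_i$ vary, $\vartheta$ takes each value in $\ell^{-1}\Z/\Z$ exactly $q_1q_2q_3q_4/\ell$ times. So the sum over $k$ and the $b_i$ is $\ll P^4(L/\ell+1)$. Since $\sum_{q_i}1/\ell\ll P^\eps$, each interval contributes $\ll P^\eps(L+P^4)$ to $\sum U(k)^4$.
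\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Fix $C$, a dyadic range $Q'<q\le2Q'$, the sign $\pm$, and the classes of $N$ and $c$ modulo $M$. There are $O(\log^2X)$ choices. By partial summation and Lemmas~\ref{Psi} and~\ref{product}, this range of $q$ contributes
\[
\ll X^\eps\frac T{QC}\sum_{g\mid\gcd(N,n),\ g\le2Q'}U_g(Nn/g^2)
\]
to $E(c)$. Here $U_g$ is as in Lemma~\ref{moment}, with $P=MQ'/g$ and $\gamma=\mp2\sqrt M$. It does not depend on $\xi$. Put
\[
V(N)=\sum_{n\asymp C^2}\ \sum_{g\mid\gcd(N,n),\ g\le2Q'}U_g(Nn/g^2)^4.
\]
For given $g$, each $k$ equals $Nn/g^2$ in $O(X^\eps)$ ways. Lemma~\ref{moment} with $K\asymp XC^2/g^2$ gives
\[
\sum_NV(N)\ll X^{2\eps}\big(XC^2+(XC^2)^{1/4}Q^{7/2}\big).
\]
We have $X\asymp Q^2T^2$. So outside a set of $O(X^{1-\eps}\log^2X)$ values of $N$, the bound $V(N)\ll X^{3\eps}(C^2+C^{1/2}Q^2T^{-3/2})$ holds for all the choices above. For the remaining $N$ and every $\xi\in\Omega$, H\"older's inequality bounds the sum over $c$ by
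\[
X^{O(\eps)}\frac T{QC}\,C^{3/4}V(N)^{1/4}\ll X^{O(\eps)}\Big(\frac{T^{5/4}}Q+\Big(\frac{T^{5/4}}Q\Big)^{1/2}\Big)\ll X^{O(\eps)}T^{-\delta/4}.
\]
Taking $\eps$ small gives $Z>0$.
\end{proof}

\section{Large values of the theta sum}\label{theta}

Throughout this section $F$ is positive definite, $d\ge300$, $N$ is large, and for some fixed $\delta>0$ the ball satisfies
\begin{equation}\label{hyp}
W\ge N^\delta,\qquad \Theta:=Q^{d/2}/T\ge N^\delta,\qquad W_{d-9}\le Q^{5/6}.
\end{equation}
Put $\vartheta(\alpha)=\sum_{y\in\Lambda}w(y-y_0)e(\alpha G(y))$ and
\[
\nu(\alpha)=B^{-1}\#\{(y,c)\in\Lambda\times\Lambda^*:\|y\|\le1,\ \|\alpha Ay-c\|\le1\}.
\]
Weyl differencing and Poisson summation give
\begin{equation}\label{weyl}
|\vartheta(\alpha)|^2\ll B\sum_{\|y\|\le1}\sum_{c\in\Lambda^*}(1+\|\alpha Ay-c\|)^{-3d}\ll B^2\nu(\alpha).
\end{equation}
Define the height of $\alpha$ by $H(\alpha)=\min_{q\ge1,\,a}\max(q,Q^2|q\alpha-a|)$. Dirichlet's theorem gives $H(\alpha)\le Q$. The $\alpha\in[0,1]$ of height at most $H$ have measure $O(H^2/Q^2)$.

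\subsection{Pointwise bounds}

\begin{lem}\label{sup}
Let $H=H(\alpha)$. If $H\le Q^{11/12}$, then $\nu(\alpha)\ll H^{-22}$. If $H\ge Q^{11/12}$, then $\nu(\alpha)\ll\Theta^{-2}(H/Q)^{d-54}$.
\end{lem}

\begin{proof}
Let $\alpha=a/q+\beta$ attain the height, so that $\gcd(a,q)=1$. Put $g=\gcd(q,m)$ and $H'=\max(q,r^2H)$. Then $g\le H'\le H$. In our coordinates $A=Q^2\operatorname{diag}(2,\dots,2,r^2/2)$.

To a pair counted by $\nu$ attach $qc-aAy=q(c-\alpha Ay)+q\beta Ay$. It lies in the lattice $\Lambda_1=\Z^d+q\Lambda^*$ and in a bounded dilate of
\[
K_1=\{|c'|\le H,\ |c_d|\le H'\}.
\]
Two pairs with the same image differ by a pair $(y,c)$ with $Ay=q\tilde c$ and $c=a\tilde c$, where $\tilde c\in\Lambda_2=\Lambda^*\cap q^{-1}A\Lambda$. The conditions $\|y\|\le2$ and $\|q\beta\tilde c\|\le2$ place $\tilde c$ in a bounded dilate of
\[
K_2=\{|c'|\le Q^2/H,\ |c_d|\le r^2Q^2/H'\}.
\]
So $B\nu(\alpha)\ll n_1n_2$, where $n_j=\#(\Lambda_j\cap K_j)$.

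The index of $\Lambda_1$ in $\Lambda^*$ is $\asymp g$. Comparing $K_1$ with the ball of radius $2H$, we can write the minima of $(\Lambda_1,K_1)$ as
\[
s_iW_i/H,\qquad s_i\gg1,\qquad \textstyle\prod s_i\ll gH/H'\le H.
\]
The index of $A\Lambda$ in $\Lambda_2$ is $k_q\ll g^2$, and $A^{-1}K_2$ contains the ball of radius $1/(2H)$. So the minima of $(\Lambda_2,K_2)$, in decreasing order, are
\[
H/(t_iW_i),\qquad t_i\gg1,\qquad \textstyle\prod t_i\ll g^2H/H'\le H^2.
\]
Hence $n_1\ll\prod\max(1,H/W_i)$ and $n_2\ll H^2\prod\max(1,W_i/H)$. This gives
\[
\nu(\alpha)\ll H^2\prod_i\max(H/W_i^2,1/H).
\]

Let $H=Q^u$ with $u\le11/12$, and put $x_i=\min(5/6,\log W_i/\log Q)$. By \eqref{minima} and \eqref{hyp}, $x_i\ge0$ and $\sum x_i\ge(d-3)/2$. On $[0,5/6]$ we have $\max(u-2x,-u)\le u(1-24x/11)$, since the left side is convex and the inequality holds at both ends. So the product is at most $H^{(36-d)/11}\le H^{-24}$.

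Now let $H=Q/J\ge Q^{11/12}$. For $i\le d-9$ we have $H/W_i\ge Q^{1/12}$. At most $12$ of the $s_i$ and at most $24$ of the $t_i$ can reach $Q^{1/12}$. So at least $d-21$ minima of $(\Lambda_1,K_1)$, and at most $33$ minima of $(\Lambda_2,K_2)$, are at most $1$. Therefore
\[
n_1n_2\ll J^{54-d}\,\#(\Lambda_1\cap JK_1)\,\#(\Lambda_2\cap J^{-1}K_2).
\]
In the usual Euclidean metric, $JK_1$ and $J^{-1}K_2$ lie in cylinders of bounded radius about $\R A\xi$. Their lengths are $O(1+\ell)$ and $O(1+1/\ell)$, where $\ell=H'/(rH)\in[r,1/r]$. The lattice $\Lambda_1$ consists of $O(m/g)$ cosets of $\Z^d$. Since $q\Lambda_2\subset\Z^d$, the lattice $\Lambda_2$ meets at most $g$ cosets. So the product of the two counts is $\ll m(1+\ell)(1+1/\ell)\ll T$. Finally $T/B\asymp\Theta^{-2}$.
\end{proof}

\subsection{The measure of the large values}

\begin{prop}\label{large}
Let $\omega\ge Q^{-9/2}$. The set $\mathcal S$ of $\alpha\in[0,1]$ with $H(\alpha)\ge Q^{11/12}$ and $\nu(\alpha)\ge\omega$ has measure $O(\omega^{-108/d}Q^{-2})$.
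\end{prop}

\begin{proof}
Assume that $\mathcal S$ is not empty, and put $P=\omega^{-1/d}\le Q^{3/200}$. By Lemma~\ref{sup}, $P\gg\Theta^{2/d}$ is large, and
\begin{equation}\label{J}
Q/H(\alpha)\ll P^{5/4}\qquad(\alpha\in\mathcal S).
\end{equation}
Put $\rho=P^9Q^{-1/2}\le1/2$. Let $L$ be the lattice spanned by the $b_i$ with $W_i\ge1/\rho$. Let $l$ be its rank, $V$ its real span and $L^*\subset V^*$ its dual. With $\mathcal M(t)=\#\{y\in L:\|y\|\le t\}$ we have
\[
\mathcal M(\rho)\asymp\rho^l\mathcal M(1)\asymp\prod_i\max(1,\rho W_i)\gg\rho^dB\gg P^{9d}.
\]

\emph{Step 1: short vectors for one $\alpha\in\mathcal S$.} As $W$ is large, $y$ determines $c$ in the pairs counted by $\nu(\alpha)$. These $y$ lie in $O(B/\mathcal M(1))$ cosets of $L$. Taking differences within one coset, we find $\gg\omega\mathcal M(1)$ points of bounded norm in the lattice
\[
\Gamma=\{(y,\ \alpha Ay|_V-c):y\in L,\ c\in L^*\}\subset V\oplus V^*.
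\]
Since $A$ is symmetric, the standard symplectic form is unimodular on $\Gamma$. So $\Gamma$ is isometric to its dual, and its $(l+1)$st minimum is at least $1$. It therefore has $\gg\rho^l\omega\mathcal M(1)$ points of norm at most $\rho$; this is Davenport's shrinking argument. Nonzero elements of $L^*$ have norm $\gg W$, so these points have distinct $y$. These $y$ form a set $Y_\alpha$ with $|Y_\alpha|\gg\omega\mathcal M(\rho)$.

\emph{Step 2: short vectors for two points.} Let $\alpha_1,\alpha_2\in\mathcal S$. Averaging over $t\in L$ with $\|t\|\le2\rho$, we find $t$ with $|(Y_{\alpha_1}+t)\cap Y_{\alpha_2}|\gg\omega^2\mathcal M(\rho)$. Subtract a fixed element of this intersection. We obtain $Y\subset L$ with
\begin{equation}\label{Y}
|Y|\gg P^{7d},
\end{equation}
such that each $y\in Y$ has $\|y\|\le2\rho$ and $\|\alpha_jAy|_V-c_j(y)\|\le2\rho$ for some $c_1(y),c_2(y)\in L^*$. For $y\in Y$ and $y'\in L$ put
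\[
\tau(y,y')=\big((y,y'),\ c_1(y)\cdot y',\ c_2(y)\cdot y'\big)\in\Z^3.
\]
If $\|y'\|\ll\rho$, this triple $(k,a_1,a_2)$ satisfies
\begin{equation}\label{triple}
k\ll P^{18}Q,\qquad k\alpha_j-a_j\ll P^{18}/Q\quad(j=1,2).
\end{equation}
In particular this holds when $y'\in Y$, and when $y'$ is one of the $b_i$ spanning $L$.

\emph{Step 3: the triples $\tau(y,b_i)$ do not all lie on a line.} Suppose that they all lie in $\Z\tau_0$, where $\tau_0\in\Z^3$ has first coordinate $k_0\ge0$. By linearity so do all $\tau(y,y')$, and hence
\begin{equation}\label{div}
(y,L)\subset k_0\Z\qquad(y\in Y).
\end{equation}
For $0\ne y\in Y$ write $\tau(y,y)=t\tau_0$. As $F$ is positive definite, $k_0\ge1$ and $t\ge1$. Dividing \eqref{triple} by $t$ gives $H(\alpha_1)\ll P^{18}Q/t$. By \eqref{J},
\begin{equation}\label{short}
(y,y)\ll k_0P_1^2,\qquad P_1=P^{77/8}\le Q^{3/20}.
\end{equation}
By \eqref{div}, distinct $y,y'\in Y$ have $(y-y',y-y')\ge k_0$. If $Y$ spans a space of dimension $f$, a packing argument gives $|Y|\ll P_1^f$. Comparing with \eqref{Y}, we get $f>0.7d\ge210$.

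Let $L_0$ be generated by $f$ independent elements of $Y$, and let $L_1=\Lambda\cap\R L_0$. By \eqref{short}, the generators have $|v'|\ll P_1\sqrt{k_0}/Q$, and they have norm at most $1$. So $L_0$ has covolume $\ll(P_1\sqrt{k_0}/Q)^{f-1}$.

The annihilator of $L$ in $\Lambda^*/k_0\Lambda^*$ has order $k_0^{d-l}$. By \eqref{kernel}, only $O(k_0^{d-l+2})$ classes $y\in\Lambda/k_0\Lambda$ satisfy $(y,L)\subset k_0\Z$. They include the image of $L_0$, while the image of $L_1$ has order $k_0^f$. As $l\ge f>0.7d$,
\[
[L_1:L_0]\gg k_0^{2f-d-2}\ge k_0^{f/2}.
\]
So $L_1$ has covolume $\ll(P_1/Q)^{f-1}\le Q^{-17(f-1)/20}$. On the other hand, by \eqref{hyp}, every sublattice of $\Lambda$ of rank $f$ has covolume
\[
\gg(W_d\cdots W_{d-f+1})^{-1}\gg Q^{-5f/6-3/2}.
\]
These bounds are incompatible for $f>141$.

\emph{Step 4: a relation.} Let $(n_0,n_1,n_2)\ne0$ be the cross product of two independent triples satisfying \eqref{triple}. Writing $a_j=k\alpha_j+O(P^{18}/Q)$ in the relevant determinants gives
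\[
n_1,n_2\ll P^{36},\qquad n_0+n_1\alpha_1+n_2\alpha_2\ll P^{36}/Q^2.
\]
If $n_2=0$, then $n_1\ne0$ and $H(\alpha_1)\ll P^{36}\le Q^{0.54}$, which is false. Now fix $\alpha_1$. There are $O(P^{72})$ pairs $(n_1,n_2)$ with $n_2\ne0$, and each confines $\alpha_2$ to a set of measure $O(P^{36}/Q^2)$. So $\mathcal S$ has measure $O(P^{108}/Q^2)$.
\end{proof}

\section{The main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\theta=2+4/(d-3)$. Then
\[
\mathcal N(Q)\,Q^{-(d-3)/2}\asymp TQ^{-(d-3)/2}=(T^\theta/N)^{(d-3)/4},
\]
which is at most a fixed negative power of $N$. Proposition~\ref{asym} and Lemma~\ref{local} give $Z\gg1$.

Now let $F$ be positive definite, $d\ge300$ and $\theta=2+4/d$. Note that $Q\gg W\ge N^\delta$, and that $\Theta=(N/T^\theta)^{d/4}$ is at least a fixed positive power of $N$. If $W_{d-9}>Q^{5/6}$, apply Proposition~\ref{slice}(a) with $s=10$, $K=Q^{1/6}$ and a smaller $\delta$. Otherwise \eqref{hyp} holds with a smaller $\delta$, and we show that $\int_0^1\vartheta(\alpha)\,d\alpha>0$.

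Put $H_0=W^{1/2}$. Modulo $1$, the points of height at most $H_0$ form disjoint arcs $\alpha=a/q+t/Q^2$, with $\gcd(a,q)=1$, $q\le H_0$ and $|t|\le H_0/q$. On such an arc apply Poisson summation modulo $q$. The integrals that occur are $\int w(v)e(t\Phi(v)-c\cdot v/q)\,dv$ with $c\in\Lambda^*$. For $c\ne0$ we have $\|c\|/q\gg H_0(1+|t|)$, so these terms are negligible by integration by parts. The function $\int w\,e(t\Phi)\,dv$ decays rapidly in $t$, and its integral over $t\in\R$ is $\sigma_\infty$. By Lemma~\ref{S}, these arcs contribute
\[
\frac B{Q^2}\Big(\sum_{q\le H_0}q^{-d}S_q(0)\big(\sigma_\infty+O(q/H_0)\big)+o(1)\Big)=\frac B{Q^2}\big(\sigma_\infty\mathfrak S+o(1)\big).
\]

By \eqref{weyl} and Lemma~\ref{sup}, the points with $H_0<H(\alpha)\le Q^{11/12}$ contribute $O(BQ^{-2}H_0^{-9})$. On the remaining set $\nu(\alpha)\ll\Theta^{-2}$. We divide it according to the dyadic size $\omega$ of $\nu(\alpha)$. By \eqref{weyl} and Proposition~\ref{large}, it contributes
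\[
\ll BQ^{-9/4}+\frac B{Q^2}\sum_{\omega\ll\Theta^{-2}}\omega^{1/2-108/d}\ll\frac B{Q^2}\big(Q^{-1/4}+\Theta^{-1/4}\big).
\]
Since $\sigma_\infty\mathfrak S\gg1$, the integral is positive. It equals the sum of $w(y-y_0)$ over the zeros $y\in\Lambda$ of $G$, so the ball contains a solution.
\end{proof}

\begin{thebibliography}{BKS19}

\bibitem[BR12]{BR}
J.~Bourgain and Z.~Rudnick, Restriction of toral eigenfunctions to hypersurfaces and nodal sets, \emph{Geom. Funct. Anal.} 22 (2012), 878--937.

\bibitem[BKS19]{BKS}
T.~D. Browning, V.~Vinay Kumaraswamy and R.~S. Steiner, Twisted Linnik implies optimal covering exponent for $S^3$, \emph{Int. Math. Res. Not.} (2019), 140--164.

\bibitem[Cas59]{Ca}
J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[Dav58]{Da}
H.~Davenport, Indefinite quadratic forms in many variables (II), \emph{Proc. London Math. Soc.} (3) 8 (1958), 109--126.

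\bibitem[DFI93]{DFI}
W.~Duke, J.~Friedlander and H.~Iwaniec, Bounds for automorphic $L$-functions, \emph{Invent. Math.} 112 (1993), 1--8.

\bibitem[G\"ot04]{Go}
F.~G\"otze, Lattice point problems and values of quadratic forms, \emph{Invent. Math.} 157 (2004), 195--226.

\bibitem[Har90]{Ha}
G.~Harman, Approximation of real matrices by integral matrices, \emph{J. Number Theory} 34 (1990), 63--81.

\bibitem[HB96]{HB}
D.~R. Heath-Brown, A new form of the circle method, and its application to quadratic forms, \emph{J. Reine Angew. Math.} 481 (1996), 149--206.
\makeatletter\immediate\write\@auxout{\string\bibcite{Heat-Brown-placeholder}{HB96}}\makeatother

\bibitem[Kuz80]{Ku}
N.~V. Kuznetsov, The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums, \emph{Mat. Sb.} 111 (1980), 334--383.

\bibitem[Sar19a]{Sa}
N.~T. Sardari, Optimal strong approximation for quadratic forms, \emph{Duke Math. J.} 168 (2019), 1887--1927; arXiv:1510.00462.

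\bibitem[Sar19b]{Sa2}
N.~T. Sardari, The Siegel variance formula for quadratic forms, arXiv:1904.08041.

\bibitem[Ste93]{St}
E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem[Ste19]{Ste}
R.~S. Steiner, On a twisted version of Linnik and Selberg's conjecture on sums of Kloosterman sums, \emph{Mathematika} 65 (2019), 437--474.

\bibitem[Tij86]{Ti}
R.~Tijdeman, Approximation of real matrices by integral matrices, \emph{J. Number Theory} 24 (1986), 65--69.

\bibitem[Wri37]{Wr}
E.~M. Wright, The representation of a number as a sum of four almost equal squares, \emph{Quart. J. Math. Oxford} 8 (1937), 278--279.

\end{thebibliography}
\end{document}
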